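\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\P{\mathbb P}
\def\F{\mathcal F}\def\A{\mathcal A}\def\B{\mathcal B}\def\S{\mathcal S}
\def\Y{\widetilde Y}\def\V{\widetilde V}\def\ii{\mathrm i}\def\1{\mathbf 1}\def\w{\mathbf w}

\title{\bf Nonlinear Urn Models: Almost Sure Convergence is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study urns in which a color is drawn with probability proportional to the power $\alpha$ of its frequency, and balls are then added according to a positive balanced matrix. We prove that, for every rational $\alpha>1$, no algorithm can decide from this matrix whether the frequencies converge. More precisely, for every recursively enumerable set $S$ there are integer matrices $A$ and $B$ such that the urn with addition matrix $aA+B$ converges $a.s.$ if $a\notin S$, and $a.s.$ fails to converge if $a\in S$, whatever its initial composition. Firstly, we show that the urn shadows an orbit of its mean field and avoids certain degenerate traps. Secondly, by perturbing a critical urn on the discrete cube, we realize exactly any finite jet of a degenerate vector field on a manifold which contains the global attractor. Finally, we construct a jet which forces all orbits, except a thin set of them, to search for the solutions of a Diophantine equation. It follows that the traps of an urn cannot be identified algorithmically, and that the convergence of some urns is true but unprovable.
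\end{abstract}

\noindent{\em AMS classification:} 62L20, 60F15; secondary: 03D35, 37D10.

\section{Introduction}

This paper deals with the urns with nonlinear drawing rules studied by Laruelle and Pag\`es~\cite{LP}. The first question about such an urn is whether the frequencies of its colors converge. For linear rules, the answer is given by Perron--Frobenius theory (see~\cite{AK,BH}). For convex rules, which favor the leading colors, it is known for two colors and for some particular matrices. We show that no general criterion exists, however weak the superlinear reinforcement is.

Let us describe the model. The urn contains balls of $d$ colors. Its composition after $n$ draws is $Y_n\in\R_+^d\setminus\{0\}$ and its vector of frequencies is $\Y_n=Y_n/\w(Y_n)$, where $\w(y)=y^1+\dots+y^d$. The color of the $n$-th draw is represented by a vector $X_n$ of the canonical basis $(e^i)$. When color $j$ is drawn, the $j$-th column of the {\em addition rule matrix} $D_n$ is added to the urn. With $\F_n=\sigma(X_k,D_k,\,k\le n)$, the dynamics is
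\begin{equation}\label{urn}
Y_{n+1}=Y_n+D_{n+1}X_{n+1},\qquad \P(X_{n+1}=e^i\,|\,\F_n)=\frac{f(\Y_n^i)}{\sum_jf(\Y_n^j)},
\end{equation}
where $f$ is the {\em skewing function}. Our main case is $f(u)=u^\alpha$.

The method of~\cite{LP} is to write $\Y_n$ as a stochastic approximation ($SA$) algorithm, to find the equilibria of the associated $ODE$, and to discard the ``traps'' among them by the results of~\cite{Pem,BD}. It gives $a.s.$ convergence when $d=2$, and when $f$ is strictly concave and the mean addition matrix is irreducible and bi-stochastic. For convex $f$ and $d\ge3$, it gives a sufficient condition for the center of the simplex to be a trap. Costa and Jordan~\cite{CJ} then analyzed two families of three-color urns, and found that cycling may replace convergence. The case of a general matrix remained open.

Our main result, Theorem~\ref{main}, shows that this case contains the halting problem. For each rational $\alpha>1$ we exhibit a family of integer matrices $aA+B$, $a\ge1$, of fixed size. Each of these urns converges with probability $0$ or $1$, and the values of $a$ for which the probability is $0$ form any prescribed recursively enumerable set.

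Undecidability is known for the stability of random walks in the orthant~\cite{Gam} and of signed Hawkes processes~\cite{BK}, and for reachability in replicator dynamics~\cite{AFP}. The closest results concern Arnold's problem. Korda~\cite{Kor} proved that Lyapunov stability is undecidable for polynomial vector fields, and Shevchenko, Liu and Liu~\cite{SLL} proved the same for global asymptotic stability of homogeneous fields. In those works the vector field is chosen freely and followed exactly. An urn raises three further difficulties. Its nonlinearity is fixed, and only a positive matrix can be chosen. Its reduced dynamics can be prescribed only up to a finite order. Its noise can bring it near any orbit of the attractor, so that all orbits must be controlled in both cases of the alternative. We therefore give a different construction, which does not use~\cite{Kor,SLL}.

Several tools are borrowed. The realization of jets on invariant manifolds goes back to Pol\'a\v cik~\cite{Pol}, and the use of fast neurons to produce a prescribed slow dynamics is in Vakulenko~\cite{Vak}. Our density argument follows Hornik~\cite{Hor}. The detection of integers by trigonometric functions is due to Richardson~\cite{Ric}, and clocked $ODE$s appear in Branicky~\cite{Bra}. Shadowing for $SA$ algorithms is presented in~\cite[Section~8]{Ben}, and our argument on traps is in the spirit of~\cite{LW,BD}.

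\medskip
Section~\ref{s2} states the main result and contains the probabilistic part of the proof. Section~\ref{s3} constructs urns with a prescribed jet. Section~\ref{s4} constructs the jet that we need, and is independent of Section~\ref{s3}. Section~\ref{s5} concludes the proof and gives applications. Three classical theorems are recalled in the Appendix.

\medskip
\noindent{\sc Notations.} $\S_d=\{y\in\R_+^d:\w(y)=1\}$ is the simplex and $\1=(1,\dots,1)^t$. A non-negative matrix is {\em co-stochastic} if its columns sum to $1$. Powers of real vectors are taken componentwise, $|\cdot|$ is the Euclidean norm and $\nabla F$ is the Jacobian matrix of $F$. The letters $c,C$ denote positive constants which may change from line to line.

\section{Urns with a power drawing rule}\label{s2}

\subsection{Assumptions and main result}

\noindent{\bf (A1)} $f(u)=u^\alpha$ with $\alpha>1$, and $Y_0\in\R_+^d\setminus\{0\}$ is deterministic.

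\smallskip
\noindent{\bf (A2)} The matrices $D_n$ are i.i.d.\ and co-stochastic, and $D_{n+1}$ is independent of $(\F_n,X_{n+1})$. Their mean $H$ is called the {\em generating matrix}.

\smallskip
A deterministic integer matrix with equal column sums is covered, after dividing all numbers of balls by this sum. If the columns of $D_n$ are random basis vectors, one ball is added at each step and we obtain the model of~\cite{CJ} with matrix $H$.

\begin{theo}\label{main}
Let $\alpha>1$ be rational and let $S$ be a recursively enumerable set of positive integers. There exist an integer $d$, a rational point $y^*\in\S_d$ and rational $d\times d$ matrices $H^0,H^1$ with the following property. For every integer $a\ge1$, the matrix $H=H^0+\frac1aH^1$ is co-stochastic with positive entries, and every urn satisfying {\bf (A1)}--{\bf (A2)} with generating matrix $H$ behaves as follows.

\smallskip
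\noindent$(a)$ If $a\notin S$, then $\Y_n\to y^*$ $a.s.$

\smallskip
\noindent$(b)$ If $a\in S$, then $\P\big((\Y_n)\text{ converges}\big)=0$.
\end{theo}

Multiplying $H$ by $a$ and by a common denominator gives the integer matrices $aA+B$ announced above.

\subsection{Representation as a stochastic algorithm}

Set $\gamma_n=1/(n+\w(Y_0))$ and $\varphi(y)=y^\alpha/\w(y^\alpha)$. Then~\eqref{urn} reads
\begin{equation}\label{SA}
\Y_{n+1}=\Y_n+\gamma_{n+1}\big(G(\Y_n)+\Delta M_{n+1}\big),\qquad G(y)=H\varphi(y)-y,
\end{equation}
where $\Delta M_{n+1}=D_{n+1}X_{n+1}-H\varphi(\Y_n)$ is a bounded martingale increment. The field $G$ is $C^1$ on $\S_d$. We call {\em attractor}, and denote by $\A$, the compact set formed by all the orbits of $\dot y=G(y)$ which stay in $\S_d$ for all $t\in\R$. By Theorem~\ref{thSA}, ${\rm dist}(\Y_n,\A)\to0$ $a.s.$ We will locate $\A$ by means of the following observation.

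\smallskip
\noindent{\bf (M)} {\em If a $C^1$ function attains its maximum or minimum over $\A$ at $y$, then its derivative along $G$ vanishes at $y$.}

\paragraph{Remark.} The condition $\alpha>1$ in Theorem~\ref{main} is sharp. Let $0<\alpha\le1$, let $H$ be positive and let $y^*$ be a zero of $G$. Let $R$ be the maximum of $(y^i/y^{*i})/(y^j/y^{*j})$ over $y\in\A$ and $i,j$. By {\bf (M)}, the same ratio for $H\varphi(y)$ equals $R$ at a maximizer. But this ratio is less than $R^\alpha$ if $R>1$. Hence $\A=\{y^*\}$ and the urn converges $a.s.$ This is Birkhoff's classical contraction argument~\cite{Bir}.

\subsection{Shadowing and degenerate traps}

\begin{defi}\label{sim}
Let $\B$ be a compact convex neighborhood of $0$ in $\R^m$ and let $\V$ be a $C^1$ vector field on $\B$. We say that $H$ {\em simulates} $\V$, with base point $y^*$, if there exist $\tau>0$, a $C^2$ map $\Psi$ from $\B$ to the interior of $\S_d$, and a $C^2$ map $\Pi$ from a neighborhood of $\A$ to $\B$, such that
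\[
y^*=\Psi(0)\in\A\subset\Psi(\mathring\B),\qquad \nabla\Pi\,G=\tau\,\V\circ\Pi,\qquad \tau\,{\rm Lip}(\V)\le\tfrac1{10},
\]
and $\Pi\circ\Psi={\rm Id}$ wherever it is defined.
\end{defi}

In this situation we extend $\Pi$, after shrinking its domain, to a $C^2$ map on $\S_d$. We set $x_n=\Pi(\Y_n)$ and $t_n=\tau(\gamma_1+\dots+\gamma_n)$.

\begin{prop}\label{shadow}
Assume that $H$ is invertible and simulates $\V$.

\smallskip
\noindent$(a)$ Almost surely, $\Y_n-\Psi(x_n)\to0$ and there is a solution of $\dot x=\V(x)$, defined and $\B$-valued for all large $t$, such that $x_n-x(t_n)=O(n^{-2/5})$.

\smallskip
\noindent$(b)$ Let $\psi$ be a complex-valued $C^2$ function near $0$ such that $\nabla\psi(0)\ne0$ and $|\nabla\psi\,\V|=o(|\psi|)$ as $x\to0$. Then
\[
\P\big(x_n\to0\text{ and }\psi(x_n)=O(n^{-2/5})\big)=0.
\]
\end{prop}

\noindent{\bf Proof.} $(a)$ The first claim holds because $\Psi\circ\Pi={\rm Id}$ on $\A$. For large $n$, the point $x_n$ lies in a fixed compact subset of $\mathring\B$, and Taylor's formula gives
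\[
x_{n+1}=x_n+\gamma_{n+1}\big(\tau\V(x_n)+\epsilon_{n+1}\big)+O(n^{-2}),\qquad\epsilon_{n+1}=\nabla\Pi(\Y_n)\Delta M_{n+1}.
\]
The martingale $\sum k^{2/5}\gamma_k\epsilon_k$ is bounded in $L^2$. By Abel summation, $\bar x_n:=x_n+\sum_{k>n}\gamma_k\epsilon_k$ satisfies $\bar x_n-x_n=O(n^{-2/5})$ $a.s.$ Extend $\V$ to $\R^m$ by composing it with the projection on $\B$, and let $\Phi$ be its flow. Then $\bar x_{n+1}=\Phi_{t_{n+1}-t_n}(\bar x_n)+O(n^{-7/5})$.

For $k\ge n$, the map $\Phi_{t_n-t_k}$ is $(k/n)^{1/10}$-Lipschitz. Hence the sequence $(\Phi_{t_n-t_k}(\bar x_k))_{k\ge n}$ has increments $O((k/n)^{1/10}k^{-7/5})$. It converges to a point at distance $O(n^{-2/5})$ from $\bar x_n$. These limits are the values at the times $t_n$ of a single solution.

\smallskip
$(b)$ Set $\psi_k=\psi(x_k)$. While the urn is in a small neighborhood $\mathcal U$ of $y^*$,
\begin{equation}\label{psik}
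\psi_{k+1}=(1+\gamma_{k+1}a_k)\psi_k+\gamma_{k+1}\epsilon'_{k+1}+O(k^{-2}).
\end{equation}
Here $a_k\in\C$ is $\F_k$-measurable, $|a_k|\le\frac1{10}$, and $\epsilon'_{k+1}=\nabla(\psi\circ\Pi)(\Y_k)\Delta M_{k+1}$. We have $\E(|\epsilon'_{k+1}|^2\,|\,\F_k)\ge c$. Indeed $\nabla(\psi\circ\Pi)(y^*)\ne0$ on $\1^\perp$, and the conditional covariance of $\Delta M_{k+1}$ dominates that of $HX_{k+1}$, which is uniformly positive on $\1^\perp$ in $\mathcal U$. When $\Y_k\notin\mathcal U$, we set $\psi_k=a_k=0$ and let $\epsilon'_{k+1}$ be an independent random sign, on an enlarged filtered space.

Let $\Omega_{n_0}$ be the event that $\Y_k\in\mathcal U$ for all $k\ge n_0$ and $\psi_k=O(k^{-2/5})$. Fix $n\ge n_0$ and put
\[
\Lambda_k=\prod_{j=n}^k(1+\gamma_{j+1}a_j),\qquad\Sigma_n=\sum_{k\ge n}\frac{\gamma_{k+1}\epsilon'_{k+1}}{\Lambda_k}.
\]
Then $\Lambda_k$ is $\F_k$-measurable and $|\Lambda_k|^{\pm1}\le C(k/n)^{1/10}$. Dividing~\eqref{psik} by $\Lambda_k$ and summing, we get $|\psi_n+\Sigma_n|\le C/n$ on $\Omega_{n_0}$.

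On the other hand, given $\F_n$, the variable $\Sigma_n$ is centered, its second moment is at least $c/n$, and its fourth moment is at most $C/n^2$ by Burkholder's inequality. So $\psi_n+\Sigma_n$ has conditional second moment at least $c(|\psi_n|^2+1/n)$ and conditional fourth moment at most $C(|\psi_n|^2+1/n)^2$. The Paley--Zygmund inequality gives $\P(|\psi_n+\Sigma_n|^2\ge c/n\,|\,\F_n)\ge c$. Thus $\P(\Omega_{n_0}|\F_n)\le1-c$ for large $n$, and $\P(\Omega_{n_0})=0$ by L\'evy's zero--one law. By $(a)$, the event in the statement is $a.s.$ contained in $\bigcup_{n_0}\Omega_{n_0}$.\hfill$\Box$

\section{Urns with a prescribed jet}\label{s3}

Let $\B\subset\R^m$ be a product of two closed Euclidean balls centered at $0$. A field $V$ {\em points inward} on $\partial\B$ if, in each of the two blocks, $(x_{(i)}\,|\,V_{(i)}(x))<0$ whenever $x\in\B$ and $x_{(i)}$ lies on the boundary of its ball. Fix an integer $N\ge2$. We write $F\equiv F'$ when $F-F'=O(|x|^{N+1})$ at $0$, that is, when $F$ and $F'$ have the same $N$-jet. An {\em $N$-perturbation} of $V$ is a $C^{N+1}$ field $\V$ such that $|\V(x)-V(x)|\le|x|^{N+1}$ on $\B$.

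\begin{theo}\label{jet}
Let $\alpha>1$ be rational. Let $V_\lambda=V^0+\lambda V^1$, $\lambda\in[0,1]$, where $V^0,V^1$ are polynomial fields with rational coefficients which are $O(|x|^2)$ at $0$. Assume that each $V_\lambda$ points inward on $\partial\B$. Then there exist $d$, a rational point $y^*$ and rational matrices $H^0,H^1$ such that, for every $\lambda\in[0,1]$, the matrix $H_\lambda=H^0+\lambda H^1$ is positive, co-stochastic and invertible, and simulates an $N$-perturbation of $V_\lambda$ with base point $y^*$.
\end{theo}

The proof occupies this section. We embed $V_\lambda$ in a network with cubic damping, and then we embed this network in an urn. All estimates are uniform in $\lambda\in[0,1]$. We set $\kappa=(\alpha^2-1)/3>0$. By Taylor's formula we can fix $\beta>0$ such that every field $\V\equiv V_\lambda$ with $\|\V-V_\lambda\|_{C^{N+1}(\B)}\le2\beta$ is an $N$-perturbation of $V_\lambda$.

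\subsection{A network with cubic damping}

Let $\chi:\R\to\R$ be the inverse of $s\mapsto s+\kappa s^3$. It is smooth, and $\chi^{(k)}(b)=O(|b|^{1/3-k})$ at infinity.

\begin{lem}\label{net}
There exist an affine map $\ell:\R^m\to\R^{m'}$ and matrices $C_\lambda,C'_\lambda$, affine in $\lambda$, such that $g_0=(\chi\circ\ell_j)_{j\le m'}$ and $W_\lambda(x)=C_\lambda g_0(x)-\kappa x^3$ have the following properties.

\smallskip
\noindent$(a)$ The components of $g_0$ span the space of $N$-jets of functions at $0$, and $C'_\lambda g_0\equiv\nabla g_0\,V_\lambda$.

\smallskip
\noindent$(b)$ $W_\lambda\equiv V_\lambda$ and $\|W_\lambda-V_\lambda\|_{C^{N+1}(\B)}\le\beta$.

\smallskip
\noindent$(c)$ $W_\lambda$ points inward on $\partial(r\B)$ for every $r\ge1$.
\end{lem}

\noindent{\bf Proof.} Let $\mathcal X$ be the space of $C^{N+1}$ functions on $\R^m$ whose derivatives of orders $0,\dots,N+1$ are $o(|x|)$ at infinity, with the norm $\max_k\sup_x|\partial^kg(x)|/(1+|x|)$. We claim that the closed span in $\mathcal X$ of the functions $\chi((a|x)+b)$ contains $C_c^\infty$.

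A continuous linear form on $\mathcal X$ can be written $g\mapsto\sum_k\int\partial^kg\,d\mu_k$, with $\int(1+|x|)\,d|\mu_k|<\infty$. Suppose that it vanishes on all the $\chi((a|x)+b)$. Differentiating twice in $b$, we see that it vanishes on $\chi''((a|x)+b)$. The function $\chi''$ is nonzero and integrable with all its derivatives, so its Fourier transform is nonzero at some $b_0\ne0$. Integrating against $e^{-\ii b_0b}\,db$ shows, by Fubini's theorem, that the form vanishes on $e^{\ii b_0(a|x)}$ for every $a$. It therefore defines the zero distribution, and the claim follows from the Hahn--Banach theorem.

In particular, finitely many of the functions $\chi((a|x)+b)$ span the $N$-jets. We include them among the components of $g_0$. This gives $(a)$, since the equation for $C'_\lambda$ is then a solvable linear system.

Let $\varsigma$ be a smooth $[0,1]$-valued function, equal to $1$ on $\B$ and supported in $r_0\B$, with $r_0>1$ close to $1$. The field $\varsigma V_\lambda-(1-\varsigma)\kappa x^3$ points inward on each $\partial(r\B)$, $r\ge1$, and the inner products concerned are at most $-cr^4$. By the claim, we can approximate the components of $\varsigma(V^0+\kappa x^3)$ and of $\varsigma V^1$ in $\mathcal X$ by finite combinations. We make their $N$-jets exact using the spanning functions fixed above, at a cost proportional to the error. If the error is small, we obtain $(b)$. We also obtain $(c)$, because the inner products change by at most a small multiple of $r^2$.\hfill$\Box$

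\medskip
For a small rational $\varepsilon>0$, consider on $\R^m\times\R^{m'}$ the system
\begin{equation}\label{network}
\dot x=\varepsilon^2(C_\lambda s-\kappa x^3),\qquad\dot s=\ell(x)-s-\kappa s^3+\varepsilon^2C'_\lambda s.
\end{equation}
In the variable $v=(\varepsilon x,s)\in\R^M$, where $M=m+m'$, it takes the form
\[
\dot v=\mathcal N_\lambda(v):=b+Q_\lambda v-\kappa v^3,
\]
with $Q_\lambda$ affine in $\lambda$. By Lemma~\ref{net}, the map $v_0(x)=(\varepsilon x,g_0(x))$ satisfies
\begin{equation}\label{netjet}
\mathcal N_\lambda\circ v_0\equiv\varepsilon^2\,\nabla v_0\,V_\lambda.
\end{equation}

\subsection{A critical urn on the discrete cube}

The colors are now the $d=2^M$ points $\sigma\in\{-1,1\}^M$. Vectors are functions of $\sigma$, and $\langle\cdot\rangle$ is the uniform average. We multiply the simplex by $d$, so that it becomes $\{y\ge0:\langle y\rangle=1\}$ and $\varphi(y)=y^\alpha/\langle y^\alpha\rangle$. Consider the positive co-stochastic matrix
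\[
T(\sigma,\sigma')=\prod_{k=1}^M\frac{1+\sigma_k\sigma'_k/\alpha}2.
\]
This is the noise operator of~\cite{Bon}. It multiplies $\sigma_I=\prod_{k\in I}\sigma_k$ by $\alpha^{-|I|}$, so it is invertible. The parameter $1/\alpha$ is chosen so that the $M$ directions $\sigma_k$ are neutral for the mean field at $\1$. For $u\in(-1,1)^M$ put $p_u(\sigma)=\prod_k(1+u_k\sigma_k)$. Then
\begin{equation}\label{prod}
\varphi(p_u)=p_{\vartheta(u)},\qquad Tp_u=p_{u/\alpha},
\end{equation}
where $\vartheta$ acts componentwise and
\[
\vartheta(r)=\frac{(1+r)^\alpha-(1-r)^\alpha}{(1+r)^\alpha+(1-r)^\alpha}=\tanh(\alpha\,{\rm artanh}\,r)=\alpha(r-\kappa r^3)+O(r^5).
\]

\begin{lem}\label{crit}
For $H=T$, the attractor is $\{\1\}$. Consequently $\sup_{y\in\A}|y-\1|\to0$ as $H\to T$.
\end{lem}

\noindent{\bf Proof.} By {\bf (M)}, the minimum of $y(\sigma)$ over $\A$ is a value of $T\varphi(y)(\sigma)$, hence is positive. Let $\sigma^k$ be $\sigma$ with its $k$-th sign changed. Write the maximum of $y(\sigma^k)/y(\sigma)$ over $y\in\A$, $\sigma$ and $k$ as $\frac{1+r}{1-r}$, with $0\le r<1$. By {\bf (M)}, at a maximizer the function $T\varphi(y)$ has the same ratio between $\sigma^k$ and $\sigma$.

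The ratios of $\varphi(y)$ in direction $k$ are at most $\frac{1+\vartheta(r)}{1-\vartheta(r)}$. The factors of $T$ acting on the other coordinates preserve this bound, and the $k$-th factor replaces $\vartheta(r)$ by $\vartheta(r)/\alpha$. Hence $r\le\vartheta(r)/\alpha$. Since $\tanh$ is strictly concave on $\R_+$, this forces $r=0$. The last claim follows from Ascoli's theorem, since limits of complete orbits are complete orbits.\hfill$\Box$

\medskip
We use the coordinates $y=p_u+z$, where $u_k=\langle\sigma_ky\rangle$ and $z\in{\rm span}\{\sigma_I:|I|\ge2\}$. Let $H=T$. By~\eqref{prod}, on $\{z=0\}$ we have $\dot u=\vartheta(u)/\alpha-u$ and $\dot z=O(|u|^6)$. The linearization at $\1$ is $\alpha T-I$. Its restriction $L$ to the space of $z$ is symmetric and negative definite. Therefore
\begin{equation}\label{base}
\dot u=-\kappa u^3+O\big(|u|^5+|u||z|+|z|^2\big),\qquad\dot z=Lz+O\big(|u|^6+|u||z|+|z|^2\big).
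\end{equation}

\subsection{Choice of the generating matrix}\label{choice}

Let $\delta>0$ be rational, to be taken small after $\varepsilon$ has been fixed, and set $\tau=\delta^2\varepsilon^2$. Constants may depend on $\varepsilon$ but not on $\delta$. Choose rational $\hat b$ and $\hat Q_\lambda=\hat Q^0+\lambda\hat Q^1$ within $\delta$ of $b$ and $Q_\lambda$. Define a matrix $E_\lambda$, whose columns sum to zero, by
\[
E_\lambda g=\sum_k\sigma_k\Big(\delta^3\hat b_k\langle g\rangle+\frac{\delta^2}\alpha\sum_l(\hat Q_\lambda)_{kl}\langle\sigma_lg\rangle\Big).
\]
Since $\langle\sigma_l\varphi(y)\rangle=\alpha u_l+O(|u|^2+|z|^2)$, we have, with $\varrho=\delta+|u|+|z|$,
\begin{equation}\label{E}
E_\lambda\varphi(y)=\sum_k\sigma_k(\delta^3b+\delta^2Q_\lambda u)_k+O(\varrho^4).
\end{equation}
The urn with matrix $T+E_\lambda$ thus imitates the network at scale $\delta$. We now correct this matrix so that the jet is exact.

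Choose a polynomial map $\hat g$ with rational coefficients, whose $N$-jet is within $\delta$ of that of $g_0$, and such that the numbers $\big(\frac{1+\delta\hat g_j(0)}{1-\delta\hat g_j(0)}\big)^\alpha$ are rational. This is possible because $\alpha$ is rational. Put
\[
\hat v(x)=(\varepsilon x,\hat g(x)),\qquad\hat y(x)=p_{\delta\hat v(x)}.
\]
By~\eqref{prod}, the Taylor coefficients of $\hat y$ and of $\varphi(\hat y)$ at $0$ are rational. The residual
\[
\mathcal R_\lambda=(T+E_\lambda)\varphi(\hat y)-\hat y-\tau\nabla\hat y\,V_\lambda
\]
has zero average and is affine in $\lambda$. By~\eqref{prod} and~\eqref{E},
\[
\mathcal R_\lambda=\delta^3\sum_k\sigma_k\big(\mathcal N_\lambda(\hat v)-\varepsilon^2\nabla\hat v\,V_\lambda\big)_k+O(\delta^4).
\]
Our expansions are those of analytic functions and hold for complex arguments too. By Cauchy's inequalities they can be differentiated, here and below. So~\eqref{netjet} shows that the $N$-jet of $\mathcal R_\lambda$ is $O(\delta^4)$.

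Now $\langle\sigma_{m+j}\varphi(\hat y)\rangle=\vartheta(\delta\hat g_j)=\alpha\delta\big(\hat g_j+O(\delta^2)\big)$. By Lemma~\ref{net}$(a)$, a fixed subfamily of these functions, divided by $\delta$, converges to a basis of the $N$-jets as $\delta\to0$. Solving a rational linear system, we find vectors $\mathbf e_{j,\lambda}=O(\delta^3)$ with zero average, affine in $\lambda$ with rational coefficients, such that $\sum_j\mathbf e_{j,\lambda}\langle\sigma_{m+j}\varphi(\hat y)\rangle\equiv-\mathcal R_\lambda$. We set
\[
E'_\lambda g=\sum_j\mathbf e_{j,\lambda}\langle\sigma_{m+j}g\rangle,\qquad H_\lambda=T+E_\lambda+E'_\lambda.
\]
This matrix is affine in $\lambda$ with rational coefficients. For small $\delta$ it is positive, co-stochastic and invertible. Its mean field $G$ satisfies
\begin{equation}\label{exact}
G(\hat y(x))\equiv\tau\nabla\hat y(x)\,V_\lambda(x).
\end{equation}
In particular $y^*=\hat y(0)$ is a rational equilibrium which does not depend on $\lambda$.

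\subsection{Proof of Theorem~\ref{jet}}

\noindent{\sc Step 1} ({\em Size of the attractor}). Since $E'_\lambda\1=0$, we have $E'_\lambda\varphi(y)=O(\delta^3\varrho)$. A tangent vector $\sum_k\sigma_kq_k$ has $u$-component $q$ and $z$-component $O(|u||q|)$. Hence~\eqref{base} and~\eqref{E} give, for $H=H_\lambda$,
\begin{equation}\label{normal}
\dot u=\delta^3b+\delta^2Q_\lambda u-\kappa u^3+O(\varrho^4+\varrho|z|),\qquad\dot z=Lz+O(\varrho^4+\varrho|z|).
\end{equation}
Let $\bar u$ and $\bar z$ be the maxima over $\A$ of $\max_k|u_k|$ and of $|z|$. They tend to $0$ with $\delta$, by Lemma~\ref{crit}. Applying {\bf (M)} to $|z|^2$ gives $\bar z\le C(\delta+\bar u)^4$. Applying it to the $u_k^2$ then gives $\kappa\bar u^3\le C\big(\delta^3+\delta^2\bar u+(\delta+\bar u)^4\big)$. Thus $\bar u=O(\delta)$ and $\bar z=O(\delta^4)$.

\medskip
\noindent{\sc Step 2} ({\em Reduction to the network}). With $u=\delta v$ and $z=\delta^3\zeta$, system~\eqref{normal} becomes
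\[
\dot v=\delta^2\big(\mathcal N_\lambda(v)+O(\delta)\big),\qquad\dot\zeta=L\zeta+O(\delta),
\]
in every $C^k$ norm on bounded sets. On $\A$, the variable $v$ is bounded and $\zeta=O(\delta)$. We apply Theorem~\ref{thFen} over a large ball $\mathcal K$ of $\R^M$ which does not depend on $\delta$. It provides an invariant graph $\zeta=g_1(v)$ containing $\A$, which tends to $0$ in $C^{N+3}$, and a projection $\Pi_1$. On this graph, in the time $\delta^2t$, the flow is that of $\mathcal N_\lambda+O(\delta)$. For $\delta$ small enough it is therefore given on $\mathcal K$ by~\eqref{network}, up to an error at most $\varepsilon^3$ in the $C^{N+3}$ norm of the variables $(x,s)$.

\medskip
\noindent{\sc Step 3} ({\em Reduction to $\B$}). In this step the constants do not depend on $\varepsilon$. Let $\bar x$ and $\bar s$ be the maxima over $\A$ of $\max_i|x_i|$ and of $\max_j|s_j|$. By {\bf (M)},
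\[
\kappa\bar x^3\le C(1+\bar s),\qquad\kappa\bar s^3\le C(1+\bar x+\bar s),
\]
so that $\bar x,\bar s\le C$. Since $\ell=g_0+\kappa g_0^3$ and the cube is increasing, we have on $\A$
\[
\tfrac12\tfrac d{dt}|s-g_0(x)|^2\le-|s-g_0(x)|^2+C\varepsilon^2|s-g_0(x)|.
\]
Thus $s-g_0(x)=O(\varepsilon^2)$ on $\A$, by {\bf (M)}, and $\dot x=\varepsilon^2(W_\lambda(x)+O(\varepsilon))$ there. Consider the smallest $r$ such that $x\in r\B$ throughout $\A$. If $\varepsilon$ is small, Lemma~\ref{net}$(c)$ and {\bf (M)} exclude $r\ge1$. Hence $x\in\mathring\B$ on $\A$.

For small $\varepsilon$, Theorem~\ref{thFen} now applies over $\B$, with the fast field $\ell(x)-s-\kappa s^3$. It provides an invariant graph $s=g_2(x)$ containing $\A$, which tends to $g_0$ in $C^{N+1}$ as $\varepsilon\to0$, and a projection $\Pi_2$. In the original time, the flow on this graph is $\dot x=\tau\V(x)$, where $\V=C_\lambda g_2-\kappa x^3+O(\varepsilon)$. We fix $\varepsilon$ so small that $\|\V-W_\lambda\|_{C^{N+1}(\B)}\le\beta$, and then $\delta$ so small that all the above holds and $\tau\,{\rm Lip}(\V)\le\frac1{10}$.

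Write $w=(s,\zeta)$. The two graphs combine into one graph $w=g(x)$ over $\B$. Let $\Psi$ be its parametrization by $x$, and let $\Pi=\Pi_2\circ\Pi_1$. The equilibrium $y^*$ belongs to $\A$ and its $x$-coordinate is $0$, so $y^*=\Psi(0)$. All the conditions of Definition~\ref{sim} are met.

\medskip
\noindent{\sc Step 4} ({\em The jet is exact}). The point $\hat y(x)$ has coordinates $(x,\hat w(x))$, with $\hat w=(\hat g,0)$. Put $e=\hat w-g$, so that $e(0)=0$. The derivative of $w-g(x)$ along $G$ vanishes on the graph. Its value at $\hat y(x)$ can therefore be written $\mathcal L(x)e(x)$, where $\mathcal L$ is continuous and $\mathcal L(0)$ is the map induced by $\nabla G(y^*)$ on the normal space to the graph. This map is invertible: it is block triangular, with diagonal blocks close to $L$ and to $-\delta^2{\rm diag}(1+3\kappa s_j^2)$. By~\eqref{exact},
\[
\mathcal L(x)e(x)=\tau\nabla e(x)\,V_\lambda(x)+O(|x|^{N+1}).
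\]
Suppose that $e=O(|x|^k)$ with $1\le k\le N$. As $e$ is $C^{N+1}$ and $V_\lambda=O(|x|^2)$, we deduce that $e=O(|x|^{k+1})$. Hence $e\equiv0$. The $x$-component of~\eqref{exact} then gives $\V\equiv V_\lambda$. By the choice of $\beta$, the field $\V$ is an $N$-perturbation of $V_\lambda$.\hfill$\Box$

\section{A jet which searches for integer solutions}\label{s4}

\begin{prop}\label{search}
Let $S$ be recursively enumerable. There exist $\B$, $N$ and $V_\lambda$ satisfying the assumptions of Theorem~\ref{jet} such that the following holds for every integer $a\ge1$ and every $N$-perturbation $\V$ of $V_{1/a}$. Only solutions of $\dot x=\V(x)$ which stay in $\B$ for all large $t$ are considered.

\smallskip
\noindent$(a)$ If $a\notin S$, every solution tends to $0$.

\smallskip
\noindent$(b)$ If $a\in S$, there is a function $\psi$ as in Proposition~\ref{shadow}$(b)$ such that every convergent solution tends to $0$ and satisfies $\psi(x(t))=0$ for all large $t$.
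\end{prop}

The solutions will turn around the origin, at a distance measured by a variable $\rho$. During each turn they test all the integer points of size at most $1/\rho$. They move inward if they find no solution, and outward otherwise. The search restarts at each turn, so that the initial condition and the perturbation leave no lasting trace.

\subsection{The search system}

By Theorem~\ref{thMRDP}, there is a polynomial $P\in\Z[k_1,\dots,k_q]$, of degree $e\ge1$, such that $a\in S$ if and only if $P$ has an integer zero with $k_1=a$. The constants in this subsection depend only on $P$, unless we say otherwise. We fix a small rational $\rho_0\le\frac14$, and for $0<\rho\le\rho_0$ we set
\[
\mu=\rho^{2e+5},\qquad\nu=\mu^{4q+10}.
\]
Besides $\rho$, the variables are an angle $\theta$ and the {\em registers}
\[
\xi=(s,p,Z_1,\dots,Z_q,U_1,\dots,U_q)\in\R^2\times\C^{2q}.
\]
Put $k_j=\rho^{-1}\,{\rm Im}\,Z_j$. We define a {\em reset rate} $R$, a {\em defect} $\mathcal E$ and a {\em detector} $\mathcal D$ by
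\begin{gather*}
R=\frac{\nu^4}{\nu^6+(1-\cos\theta)^3},\qquad\mathcal D=\frac{\mu^{2q+7}}{\mu^{3q+9}+\mathcal E^{2q+6}},\\
\mathcal E=(1+\cos\theta)+\sum_j|U_j-1|^2+P(k)^2+(pk_1-1)^2.
\end{gather*}
We always have $R\ge\nu^4/9$ and $\mathcal D\le\mu^{-q-2}$. Moreover
\begin{equation}\label{det}
\mathcal E\ge\mu\ \Longrightarrow\ \mathcal D\le\mu,\qquad\qquad\mathcal E\le\mu^{3/2}\ \Longrightarrow\ \mathcal D\ge\tfrac12\mu^{-q-2}.
\end{equation}
With primes denoting derivatives in $\theta$, the system is
\begin{equation}\label{core}
\begin{aligned}
s'&=1-Rs,\qquad\qquad p'=-R(p-\lambda),\\
Z_j'&=\ii\mu^{-j}Z_j-R(Z_j-1),\\
U_j'&=2\ii\big(k_j+s\rho^{-1}\mu^{-j}\,{\rm Re}\,Z_j\big)U_j-R(U_j-1),\\
\rho'&=\nu^6\big((\rho_0-\rho)\mathcal D-1\big).
\end{aligned}
\end{equation}
The terms in $R$ pull $\xi$ toward $\xi^0=(0,\lambda,1,\dots,1)$. Apart from them and from the constant in $s'$, the registers only rotate. Hence
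\begin{equation}\label{diss}
|\xi|'\le1-R\big(|\xi|-|\xi^0|\big).
\end{equation}

\begin{lem}\label{machine}
Let $\lambda=1/a$. Let $(\rho,\xi)$ solve~\eqref{core} for $\theta\ge\theta_0$, up to errors of norm at most $\nu^7$ in $\rho'$ and in $\xi'$, with $0<\rho\le\rho_0$ and $|\xi|\le\nu^{-5}$. If $a\notin S$, then $\rho\to0$. If $a\in S$, then $\liminf\rho>0$.
\end{lem}

\noindent{\bf Proof.} {\sc Step 1} ({\em The registers are reliable}). We have $|\rho'|\le\rho\nu^5$. On an interval of bounded length, $\rho$, $\mu$ and $\nu$ thus vary by a factor $1+O(\nu^5)$. Near each multiple of $2\pi$ we have $R\ge\frac12\nu^{-2}$ on a window of half-length $\nu$, so the integral of $R$ over this window is at least $1/(2\nu)$. Since $\nu^{-5}e^{-1/(2\nu)}\le1$, it follows from~\eqref{diss} that $|\xi|\le C$ for $\theta\ge\theta_0+3\pi$.

Consider any later turn, written $\theta\in[0,2\pi]$, and let $\bar\rho,\bar\mu,\bar\nu$ be the values at $\theta=0$. If we freeze $\rho=\bar\rho$, suppress $R$ and start from $\xi^0$, the solution is
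\begin{equation}\label{ideal}
s=\theta,\qquad p=\lambda,\qquad Z_j=e^{\ii\theta/\bar\mu^j},\qquad k_j=\bar\rho^{-1}\sin(\theta/\bar\mu^j),\qquad U_j=e^{2\ii\theta k_j}.
\end{equation}
For the true solution, $|\xi-\xi^0|'\le-R|\xi-\xi^0|+C\mu^{-q-1}$. We integrate this over $[-\sqrt{\bar\nu},\sqrt{\bar\nu}]$ and use $\sqrt\nu=\mu^{2q+5}$. We find that $\xi-\xi^0=O(\mu^{q+4})$ at $\theta=\sqrt{\bar\nu}$, and the same bound holds for~\eqref{ideal}.

On $[\sqrt{\bar\nu},3\pi/2]$ we have $R=O(\nu)$, and rotations do not amplify errors. So $s$, $p$ and the $Z_j$ remain within $O(\mu^{q+4})$ of~\eqref{ideal}. The angular velocity of $U_j$ is then correct up to $O(\mu^3)$. All the formulas in~\eqref{ideal} therefore hold on this interval up to $O(\mu^3)$.

\medskip
\noindent{\sc Step 2} ({\em Case $a\notin S$}). Suppose that $\mathcal E<\mu$ at some time of the turn. Then $\theta-\pi=O(\sqrt\mu)$, so Step~1 applies. Since $k=O(1/\rho)$, we get $e^{2\ii\pi k_j}=1+O(\sqrt\mu/\rho)$ for all $j$. Thus $k$ is within $O(\sqrt\mu/\rho)$ of some $l\in\Z^q$. It follows that $P(l)=O(\sqrt\mu/\rho^e)$, so $P(l)=0$ if $\rho_0$ is small.

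Similarly $l_1/a-1=O(\sqrt\mu/\rho)$. This gives first $a\le2l_1=O(1/\rho)$, and then $l_1-a=O(\sqrt\mu/\rho^2)$. Hence $l_1=a$, which contradicts $a\notin S$. Note that the smallness of $\rho_0$ needed here does not depend on $a$. Thus $\mathcal E\ge\mu$ at all later times. By~\eqref{det} we have $\rho'\le-\nu^6/2$, and so $\rho\to0$.

\medskip
\noindent{\sc Step 3} ({\em Case $a\in S$}). Fix an integer zero $l$ of $P$ with $l_1=a$. Constants may now depend on $l$. If $\bar\rho$ is small, there are angles $\phi_j$ with $\sin\phi_j=\bar\rho\,l_j$. Starting from $\theta^{(0)}=\pi$, choose successively $\theta^{(j)}\in[\theta^{(j-1)},\theta^{(j-1)}+2\pi\bar\mu^j]$ such that $\theta^{(j)}/\bar\mu^j=\phi_j$ modulo $2\pi$.

On the interval $[\theta^{(q)},\theta^{(q)}+\bar\mu^{q+1}]$ we have $\theta-\pi=O(\mu)$, and $\theta/\bar\mu^j=\phi_j+O(\mu)$ modulo $2\pi$ for every $j$. By Step~1, $k-l=O(\mu/\rho)$ and $\mathcal E=O(\mu^2/\rho^2)\le\mu^{3/2}$ on this interval. By~\eqref{det}, the increment of $\rho$ over the turn is at least $\bar\nu^6(c\rho_0/\bar\mu-C)$. So $\rho$ increases over every turn which starts below some positive level. Since it varies by a factor less than $2$ during a turn, it stays away from $0$.\hfill$\Box$

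\subsection{Proof of Proposition~\ref{search}}

\noindent{\sc Step 1} ({\em A polynomial field}). Introduce $x=(\omega,\eta)\in\C\times\R^{4q+2}$ by
\[
\omega^2=\rho e^{\ii\theta},\qquad\eta=\rho\nu^5\xi,
\]
and let $\B=\{|\omega|^2\le\rho_0,\ |\eta|\le\rho_0\}$. On $\{\omega\ne0\}$, system~\eqref{core} together with $\theta'=1$ defines a vector field $F_\lambda(x)$, affine in $\lambda$. Since $\rho=|\omega|^2$ and $\cos\theta={\rm Re}(\omega^2)/\rho$, it is a rational field with rational coefficients. Set
\[
\Theta=\rho^{J_0}\big(\nu^6+(1-\cos\theta)^3\big)\big(\mu^{3q+9}+\mathcal E^{2q+6}\big).
\]
This function is positive for $\omega\ne0$ and does not depend on $\lambda$. We take $J_0$ so large that $\Theta F_\lambda$ is a polynomial divisible by $|\omega|^4$. For a large integer $J$, define
\[
V_\lambda(x)=\Theta F_\lambda(x)-\big(0,|\eta|^{2J}\eta\big),\qquad N=16J+100.
\]
Let $\V$ be an $N$-perturbation of $V_\lambda$. We cover $\B\setminus\{0\}$ by the two regions
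\[
\mathcal C=\{x\in\B\setminus\{0\}:|\eta|\le\rho\},\qquad\mathcal O=\{x\in\B\setminus\{0\}:|\eta|\ge\rho\}.
\]

\noindent{\sc Step 2} ({\em The region $\mathcal C$}). Here $|\xi|\le\nu^{-5}$ and $|x|^2\le2\rho\le\sqrt\rho$. Hence $|\V-\Theta F_\lambda|\le\rho^{2J}$. Passing to the variables $(\rho,\theta,\xi)$ and dividing by $\dot\theta$ multiplies this error by at most a fixed negative power of $\rho$, which does not depend on $J$. We fix $J$ so large that, in $\mathcal C$, we have $\dot\theta\ge\Theta/2$ and the solutions of $\V$ solve~\eqref{core} up to errors at most $\nu^7$.

Along a solution which stays in $\mathcal C$, we have $\theta\to\infty$. Otherwise $|\rho'|\le\rho\nu^5$ would keep $\rho$, and therefore $\dot\theta$, away from $0$. So Lemma~\ref{machine} applies when $\lambda=1/a$. If $a\notin S$, the solution tends to $0$. If $a\in S$, it does not converge, because $\omega$ turns indefinitely while staying away from $0$.

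\medskip
\noindent{\sc Step 3} ({\em The region $\mathcal O$}). At a point of $\mathcal O$ with $\omega\ne0$ we have $|\xi|\ge\nu^{-5}$. Along $F_\lambda$, inequality~\eqref{diss} gives $(\log|\xi|)'\le-\frac23R$, while $|(\log\rho)'|\le\nu^5\le9\nu R$. Also $|x|^2\le2|\eta|\le|\eta|^{1/2}$ on $\mathcal O$, so that $|\V-V_\lambda|\le|\eta|^{4J+25}$. Put $\Gamma=\Theta R+|\eta|^{2J}$, with $\Theta R=0$ when $\omega=0$. If $\rho_0$ is small, we obtain along $\V$
\begin{equation}\label{outer}
\frac d{dt}\log|\eta|\le-\frac\Gamma2\ \text{ on }\mathcal O,\qquad\Big|\frac d{dt}\log\rho\Big|\le\frac\Gamma{100}\ \text{ on }\mathcal O\cap\{|\omega|\ge|\eta|^{2J}\}.
\end{equation}
The first inequality, with $\V=V_\lambda$, shows that $V_\lambda$ points inward on the face $|\eta|=\rho_0$. On the face $\rho=\rho_0$ it gives $\dot\rho=-\Theta\nu^6<0$. Thus $V_\lambda$ satisfies the assumptions of Theorem~\ref{jet}.

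By~\eqref{outer}, the ratios $\rho/|\eta|$, $\rho/|\eta|^{1/2}$ and $|\omega|/|\eta|^{2J}$ are increasing on $\mathcal O\cap\{|\omega|\ge|\eta|^{2J}\}$. The first one shows that a solution in $\B$ cannot leave $\mathcal C$.

Consider a nonzero solution which never enters $\mathcal C$. By~\eqref{outer}, $\eta\to0$. Suppose that $|\omega|\ge|\eta|^{2J}$ at some time. The third ratio shows that this remains true afterwards. The second then gives $|\eta|\ge\rho\ge c|\eta|^{1/2}$, which contradicts $\eta\to0$. So this solution stays in the cusp $\{|\omega|<|\eta|^{2J}\}$ and tends to $0$. Together with Step~2, this proves $(a)$.

\medskip
\noindent{\sc Step 4} ({\em The exceptional solutions}). Put $\hat\omega=\omega/|\eta|^{2J}$ and divide the field by $|\eta|^{2J}$. In the new time,
\[
\dot{\hat\omega}=2J\hat\omega+\mathcal R_1(\hat\omega,\eta),\qquad\dot\eta=-\eta+\mathcal R_2(\hat\omega,\eta).
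\]
Recall that $\Theta F_\lambda$ is divisible by $|\omega|^4$, and that $\V-V_\lambda$ is $C^{N+1}$ with zero $N$-jet. For $|\hat\omega|\le2$, the derivatives of order $k\le2$ of $\mathcal R_1$ and $\mathcal R_2$ are therefore $O(|\eta|^{4J-k})$. The system extends to a $C^2$ system across $\eta=0$, with a hyperbolic saddle at the origin. Its local stable manifold is a $C^2$ graph $\hat\omega=h(\eta)$.

Along a solution which stays in the cusp, the new time tends to infinity, since $\eta\to0$ and $|\dot\eta|\le2|\eta|$ eventually. Moreover $\hat\omega$ is bounded and $\dot{\hat\omega}=2J\hat\omega+o(1)$, so $\hat\omega\to0$. Such a solution eventually lies on the local stable manifold. Hence
\[
\psi(x)=\omega-|\eta|^{2J}h(\eta)
\]
vanishes on it for large $t$, as it does on the zero solution. By Steps~2 and~3, there are no other convergent solutions when $a\in S$.

Finally, $\nabla\psi(0)\ne0$. The function $\nabla\psi\,\V$ is $C^1$. It vanishes on $\{\psi=0\}$ by invariance, and its differential vanishes at $0$ because $\V=O(|x|^2)$. Comparing its values at $(\omega,\eta)$ and at $(|\eta|^{2J}h(\eta),\eta)$ gives $|\nabla\psi\,\V|=o(|\psi|)$. This proves $(b)$.\hfill$\Box$

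\section{Proof of the main theorem and applications}\label{s5}

\subsection{Proof of Theorem~\ref{main}}

Let $\B$, $N$ and $V_\lambda$ be given by Proposition~\ref{search}, and let $H^0$, $H^1$ and $y^*$ be given by Theorem~\ref{jet}. The matrix $H_{1/a}$ simulates an $N$-perturbation $\V$ of $V_{1/a}$. Let $x(\cdot)$ be the random solution provided by Proposition~\ref{shadow}$(a)$.

If $a\notin S$, then $x(t)\to0$. Hence $x_n\to0$ and $\Y_n\to\Psi(0)=y^*$ $a.s.$

Let $a\in S$. If $\Y_n$ converges, then so does $x_n$. Since $t_n\to\infty$ and $t_{n+1}-t_n\to0$, the solution $x(t)$ converges as well. By Proposition~\ref{search}$(b)$, it tends to $0$ and $\psi(x(t))=0$ for large $t$. Therefore $x_n\to0$ and $\psi(x_n)=O(n^{-2/5})$. This event has probability zero by Proposition~\ref{shadow}$(b)$.\hfill$\Box$

\subsection{Convergence criteria, traps and provability}

\begin{cor}
For every rational $\alpha>1$ there is an integer $d$ with the following property. Consider the urns started from $Y_0=\1$ whose addition rule is a $d\times d$ matrix of positive integers with equal column sums.

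\smallskip
\noindent$(a)$ No algorithm decides from the matrix whether the urn converges $a.s.$, or computes the probability of convergence with an error less than $1/2$.

\smallskip
\noindent$(b)$ No algorithm decides whether a given rational equilibrium is the limit of $\Y_n$ with positive probability.

\smallskip
\noindent$(c)$ The set of matrices for which the urn converges $a.s.$ is not recursively enumerable. Hence, if an effectively axiomatized theory proves only true statements about the convergence of these urns, then some of them converge $a.s.$ although the theory does not prove it.
\end{cor}

\noindent{\bf Proof.} Apply Theorem~\ref{main} to a set $S$ which is recursively enumerable but not recursive. The matrices $A$ and $B$ and the point $y^*$ are fixed finite data, so $a\mapsto aA+B$ is computable. An algorithm as in $(a)$ or $(b)$ would decide $S$. An enumeration as in $(c)$ would enumerate the complement of $S$. Finally, the theorems of an effectively axiomatized theory can be enumerated.\hfill$\Box$

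\medskip
By $(c)$, no class of mechanically checkable certificates, such as Lyapunov functions of a prescribed algebraic form, can account for all the convergent urns.

\subsection{Polynomial skewing functions}

The result does not depend on the homogeneity of $f$.

\begin{prop}
Let $f$ be a polynomial with rational coefficients, non-decreasing on $[0,1]$, with $f(0)=f'(0)=0$ and $f(1)=1$. Then Theorem~\ref{main} holds for the skewing function $f$ and the deterministic addition rule $D_n=H$.
\end{prop}

\noindent{\bf Proof.} Let $\alpha\ge2$ be the order of $f$ at $0$. The polynomials $f_K(u)=f(u/K)/f(1/K)$ tend to $u^\alpha$ locally uniformly on $\C$ as the integer $K$ tends to infinity. Let $\varphi_K$ be the drawing law associated with $f_K$. In Section~\ref{choice}, given $\delta$, take $K$ so large that $|\varphi_K-\varphi|\le\delta^4$ on the simplex and on a fixed complex neighborhood of its center, and replace $\varphi$ by $\varphi_K$. The jets remain rational. The change is absorbed by the error terms in~\eqref{E}, in~\eqref{normal} and in the construction of $E'_\lambda$, and the attractor still shrinks to $\1$ as $\delta\to0$. Thus Theorem~\ref{jet} holds for $f_K$.

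Now split each color into $K$ shades, and use the matrix $H\otimes\frac1K\1\1^t$ with the skewing function $f$. Two shades of the same color always receive the same number of balls, so their frequencies differ by $O(1/n)$. The frequencies of the $d$ colors therefore satisfy~\eqref{SA} with $\varphi_K$, up to an additional term $O(n^{-2})$. Such a term is allowed in Theorem~\ref{thSA} and in the proof of Proposition~\ref{shadow}.\hfill$\Box$

\paragraph{Remarks.} $\bullet$ The number of colors given by the proof is very large and we have not estimated it. The smallest $d$ for which convergence is undecidable is unknown. It is at least $3$, since two-color urns with a positive matrix converge~\cite{LP}.

\smallskip
\noindent$\bullet$ Our matrices are critical, in the sense that $\nabla G(y^*)$ is singular. The theorem says nothing about generic matrices. It also leaves open the case of convex skewing functions with $f'(0)>0$.

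\appendix
\section{Appendix: basic tools}

\paragraph{$\rhd$ The $ODE$ method.} See~\cite[Propositions 4.1 and 4.2, Theorem 5.7]{Ben}.

\begin{theo}\label{thSA}
Let $G$ be a Lipschitz vector field and let $(y_n)$ be a bounded sequence such that $y_{n+1}=y_n+\gamma_{n+1}(G(y_n)+\Delta M_{n+1}+r_{n+1})$. Assume that the $\Delta M_n$ are bounded martingale increments, that $r_n\to0$ $a.s.$, and that the deterministic steps $\gamma_n>0$ satisfy $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$. Then the set of limit points of $(y_n)$ is $a.s.$ a union of complete orbits of $G$.
\end{theo}

\paragraph{$\rhd$ Slow manifolds.} The next statement is the persistence of a normally attracting manifold of equilibria, together with its stable fibration~\cite{Fen,HPS}. The tangential rates are arbitrarily small, so the rate conditions for smoothness hold at every finite order.

\begin{theo}\label{thFen}
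Let $\mathcal K\subset\R^m$ be compact and convex, and let $r\ge2$. Let $g^0$ be smooth near $\mathcal K$ and let $F^0(x,z)$ be smooth near the graph of $g^0$. Assume that $F^0(x,g^0(x))=0$ and that the eigenvalues of $\partial_zF^0(x,g^0(x))$ have negative real parts. There is a neighborhood $\mathcal U$ of the graph of $g^0$ over $\mathcal K$ such that the following holds for every field $F=(F_1,F_2)$ close enough to $(0,F^0)$ in the $C^{r+2}$ norm on a fixed neighborhood of $\overline{\mathcal U}$.

\smallskip
\noindent$(a)$ $F$ is tangent to the graph of a $C^r$ map $g$ defined near $\mathcal K$, and $g\to g^0$ in $C^r$ as $F\to(0,F^0)$.

\smallskip
\noindent$(b)$ Every complete orbit contained in $\mathcal U$ lies on this graph.

\smallskip
\noindent$(c)$ Near this graph there is a $C^2$ map $\Pi$, the projection along the stable fibers, such that $\Pi(x,g(x))=x$ and $\nabla\Pi\,F=F_1(\Pi,g\circ\Pi)$.
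\end{theo}

\paragraph{$\rhd$ Diophantine sets.} The last result is the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}.

\begin{theo}\label{thMRDP}
For every recursively enumerable set $S$ of positive integers, there is a polynomial $P$ with integer coefficients such that a positive integer $a$ belongs to $S$ if and only if $P(a,k_2,\dots,k_q)=0$ for some $k_2,\dots,k_q\in\Z$.
\end{theo}

\end{document}
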